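# A short proof that rook equivalence implies Wilf equivalence of integer partitions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bloom and Saracino proved that rook equivalent integer partitions are Wilf equivalent. We give a short, self-contained proof. A greedy search for a pattern in a random partition shows that the probability of avoiding the pattern can be read off from a division of polynomials, and the divisor depends only on the rook numbers of the pattern. The same division gives the other two enumerative theorems of their paper, as well as the converse proved in its sequel.

## 1. Introduction

We identify a partition $\alpha=(\alpha_1\ge\alpha_2\ge\cdots)$ with its Ferrers board, and we regard it as having infinitely many parts equal to $0$. Its *weight* is $|\alpha|=\sum_i\alpha_i$ and its *width* is $\alpha_1$. We say that $\alpha$ *contains* $\mu$ if $\mu$ can be obtained by deleting rows and columns of $\alpha$. Otherwise $\alpha$ *avoids* $\mu$.

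Two partitions are *Wilf equivalent* if, for every $m$, they are contained in equally many partitions of weight $m$. Let $\rho_j(\mu)$ be the number of ways to place $j$ rooks on $\mu$ with no two in the same row or column. Partitions $\mu$ and $\tau$ are *rook equivalent* if $\rho_j(\mu)=\rho_j(\tau)$ for all $j$.

**Main Theorem** (Bloom and Saracino [1, Theorem 3]). *Rook equivalent partitions are Wilf equivalent.*

### Previous work

The proof in [1] is the only one I know of. It first counts the partitions of a given width that contain $\mu$, by inclusion–exclusion over sets of partitions. These sets are classified by "profiles" and "splicing". An involution on vertex sets of a bipartite graph cancels all classes except the "staircases", and two further bijections turn the remaining terms into a formula [1, Theorem 1]. That formula handles patterns of equal width [1, Theorem 2]. The general case then uses the theorem of Foata and Schützenberger [4] that rook equivalent boards are connected by a sequence of partial conjugations.

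The converse is proved in [2], using the Main Theorem and the fact that each rook class contains a unique partition with distinct parts. Bloom and McNew [3] use these results to study the generating functions and asymptotics of pattern-avoiding partitions.

### What is new

The new contribution is the proof in Section 2. It consists of three short lemmas and a one-line polynomial identity. It treats all patterns at once, whatever their widths. It needs no inclusion–exclusion, no auxiliary bijections and no transformations of boards, and it quotes no result from [1–4].

Section 3 is not needed for the Main Theorem. It shows that the same argument also yields Theorems 1 and 2 of [1] and the converse from [2].

Several ingredients are known, and we prove them where they are used. Lemma 1 is the criterion of Foata and Schützenberger [4], with the proof of Goldman, Joichi and White [5]. Condition (1) below is a form of [1, Lemma 1], and our search adapts the usual greedy test for a subsequence. The random partition is the standard model used by Fristedt [6]. Trials with geometrically varying success probabilities are a familiar source of $q$-distributions [7], and identity (2) is an expansion in a Newton interpolation basis.

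We write
$$(z;q)_t=(1-z)(1-zq)\cdots(1-zq^{t-1}),\qquad (q)_t=(q;q)_t,\qquad (q)_\infty=\prod_{j\ge1}(1-q^j).$$

## 2. Proof of the Main Theorem

Fix a partition $\mu$ and an integer $n\ge1$ such that $\mu$ has at most $n$ positive parts. List its first $n$ parts in increasing order:
$$b_0\le b_1\le\cdots\le b_{n-1},\qquad b_s=\mu_{n-s}.$$

**Lemma 1.** *For fixed $n$, the rook numbers of $\mu$ and the multiset $\{b_s-s:0\le s<n\}$ determine each other.*

*Proof.* Add $x\ge n$ cells to the left of each of the $n$ rows, and count the placements of $n$ nonattacking rooks on the enlarged board in two ways. We can fill the rows from shortest to longest, or we can sort the placements by the number $j$ of rooks on the original board. This gives
$$\prod_{s=0}^{n-1}(x+b_s-s)=\sum_{j=0}^n\rho_j(\mu)\,x(x-1)\cdots(x-n+j+1).$$
This is an identity of polynomials in $x$. The multiset records the roots, and the rook numbers record the coefficients in the basis of falling factorials. ∎

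### A greedy search

To search for $\mu$ in a partition $\alpha$, start with counters $r=k=0$ and repeatedly ask:

> Does $\alpha$ have an unused part of size $b_r+k$?
>
> If yes, mark one such part as used and increase $r$ by $1$. If no, increase $k$ by $1$.

We put $b_s=\mu_1$ for $s\ge n$, only so that the search can run forever. Let $r_t$ be the value of $r$ after $t$ questions. At that moment $k=t-r_t$.

For example, take $\mu=(2,1)$, $n=2$ and $\alpha=(4,2,2)$. The first four questions concern the sizes $1,2,3,4$, and the answers are no, yes, no, yes.

**Lemma 2.** *The partition $\alpha$ contains $\mu$ if and only if $r_t\ge n$ for some $t$.*

*Proof.* Deleting rows first, we see that $\alpha$ contains $\mu$ exactly when some $n$ rows of $\alpha$, zero rows allowed, form a partition $\beta$ that has at least as many columns of each length as $\mu$. This means that $\beta_i-\beta_{i+1}\ge\mu_i-\mu_{i+1}$ for all $i$, that is, $\beta_1-\mu_1\ge\cdots\ge\beta_n-\mu_n\ge0$. So $\alpha$ contains $\mu$ exactly when it has $n$ different rows of lengths
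$$b_0+k_0,\ \ldots,\ b_{n-1}+k_{n-1},\qquad\text{where } 0\le k_0\le\cdots\le k_{n-1}.\tag{1}$$
If the search receives $n$ yeses, the first $n$ marked parts have this form.

Conversely, suppose that rows as in (1) exist. We claim that $k\le k_r$ as long as $r<n$. This holds at the start, and it could first fail only through a no at a moment when $k=k_r$. Consider such a moment and put $j=b_r+k_r$. For each $s<r$, the part marked for $b_s$ has size at most $b_s+k_s\le j$, so it has size $j$ only if $b_s+k_s=j$. Thus fewer copies of $j$ have been used than occur in the list (1), and the answer is yes. This proves the claim. Hence at most $k_{n-1}$ noes occur while $r<n$, and $r$ reaches $n$. ∎

### The search in a random partition

Fix $0<q<1$ and choose $\alpha$ with probability $(q)_\infty\,q^{|\alpha|}$. If $M_j$ is the multiplicity of the part $j$ in $\alpha$, this probability equals $\prod_{j\ge1}(1-q^j)q^{jM_j}$. So the $M_j$ are independent, and
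$$\Pr(M_j\ge e)=q^{je}\qquad(e\ge0).$$
The last formula also holds for $j=0$, since $M_0=\infty$.

**Lemma 3.** *Condition on any possible sequence of answers to the first $t$ questions, of which $r$ are yes. Then the next answer is yes with probability $q^{\,b_r-r+t}$.*

*Proof.* The next question concerns the size $j=b_r+t-r$. The sizes asked about never decrease, and they strictly increase after a no. So all earlier questions concerned sizes below $j$, except for some number $e\ge0$ of questions about $j$, each answered yes. The conditioning event is therefore the intersection of $\{M_j\ge e\}$ with an event determined by the $M_i$ with $i<j$. The next answer is yes exactly when $M_j\ge e+1$. By independence, this has conditional probability $q^{j(e+1)}/q^{je}=q^j$. ∎

### Division with remainder

Define polynomials
$$N_r(z)=\prod_{s=0}^{r-1}\bigl(1-zq^{\,s-b_s}\bigr)\qquad(r\ge0).$$
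If $p=q^{\,b_r-r+t}$ is the probability in Lemma 3, then
$$(1-p)N_r(z)+pN_{r+1}(z)=\bigl(1-pzq^{\,r-b_r}\bigr)N_r(z)=(1-zq^t)\,N_r(z).$$
The factor $1-zq^t$ does not depend on $r$. So passing from $t$ to $t+1$ multiplies the expected value of $N_{r_t}(z)$ by $1-zq^t$. Since $N_{r_0}=1$, we obtain
$$\boxed{\ (z;q)_t=\sum_{r=0}^{t}\Pr(r_t=r)\,N_r(z).\ }\tag{2}$$

In this sum, the terms with $r\ge n$ are multiples of $N_n(z)$, and the terms with $r<n$ have degree less than $n$. The latter therefore add up to the remainder $R_t(z)$ of $(z;q)_t$ on division by $N_n(z)$. Since $N_r(0)=1$ for every $r$,
$$\Pr(r_t<n)=R_t(0).$$
By Lemma 2, the events $\{r_t<n\}$ decrease to the event that $\alpha$ avoids $\mu$. Hence
$$(q)_\infty\sum_{\alpha\text{ avoids }\mu}q^{|\alpha|}=\lim_{t\to\infty}R_t(0).\tag{3}$$

Now let $\mu$ and $\tau$ be rook equivalent, and use the same $n$ for both. By Lemma 1 they have the same polynomial $N_n$, and hence the same remainders $R_t$. By (3), the generating functions of the partitions avoiding $\mu$ and of those avoiding $\tau$ agree for all $0<q<1$. Their coefficients therefore agree, so $\mu$ and $\tau$ are Wilf equivalent. This proves the Main Theorem. ∎

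**Example.** For $\mu=(2,1)$ and $n=2$ we have $N_2(z)=(1-z/q)^2$. So $R_t$ is the tangent line to $f(z)=(z;q)_t$ at $z=q$, and
$$R_t(0)=f(q)-qf'(q)=(q)_t\Bigl(1+\sum_{j=1}^t\frac{q^j}{1-q^j}\Bigr).$$
By (3), the partitions avoiding $(2,1)$ have generating function $1+\sum_{j\ge1}q^j/(1-q^j)$. This is as expected, since they are the rectangles and the empty partition.

## 3. Explicit formulas, the width refinement and the converse

Let ${t\brack j}=(q)_t/\bigl((q)_j(q)_{t-j}\bigr)$ for $0\le j\le t$, and let ${t\brack j}=0$ otherwise. We use three textbook facts [8, Chapter 3]. First, ${t\brack j}$ is the generating function of the partitions that fit in a $j\times(t-j)$ box. The other two are
$${t\brack j}={t-1\brack j-1}+q^j{t-1\brack j}\quad(t\ge1),\qquad\qquad (z;q)_t=\sum_{j=0}^t(-1)^jq^{\binom j2}{t\brack j}z^j.\tag{4}$$

Keep $\mu$ and $n$ as above. Put $w=\mu_1$ and $y=(y_1,\dots,y_n)$, where $y_i=q^{\mu_i+i}$. Let $h_a$ be the complete homogeneous symmetric polynomial of degree $a$, so that $\sum_a h_a(y)u^a=\prod_i(1-y_iu)^{-1}$, with $h_{-1}=0$. Since $b_s-s=\mu_i+i-n$ for $i=n-s$, Lemma 1 says that rook equivalence amounts to equality of the multisets $\{\mu_i+i:1\le i\le n\}$.

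Let $G_\mu=\sum q^{|\alpha|}$, summed over all $\alpha$ that contain $\mu$. Let $G_{\mu,k}$ be the same sum restricted to $\alpha_1\le w+k$, and let $F_{\mu,k}$ be the sum restricted to $\alpha_1=w+k$.

**Proposition 4.** *For every $k\ge0$,*
$$G_{\mu,k}=\frac{q^{|\mu|}}{(q)_{w+k}}\sum_{a=0}^k(-1)^aq^{\binom a2}{n+k\brack k-a}h_a(y).\tag{5}$$
*Consequently,*
$$G_\mu=\frac{q^{|\mu|}}{(q)_\infty}\sum_{a\ge0}(-1)^aq^{\binom a2}\,\frac{h_a(y)}{(q)_{n+a}}.\tag{6}$$

*Proof.* Let $E$ be the event $r_{n+k}\ge n$. It says that the $n$th yes occurs and is preceded by at most $k$ noes.

The $n$th yes, if it occurs, marks a part whose size is $w$ plus the number of earlier noes. So, by Lemma 2, a partition with $\alpha_1\le w+k$ contains $\mu$ exactly when $E$ occurs. Moreover, $E$ is decided by the time of the $n$th yes or the $(k+1)$st no, whichever comes first, and up to then every question concerns a size at most $w+k$. Thus $E$ is independent of the event $\alpha_1\le w+k$, which has probability $(q)_\infty/(q)_{w+k}$. It follows that
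$$G_{\mu,k}=\Pr(E)/(q)_{w+k}.$$

By (2), $\Pr(E)$ is the constant term of the quotient of $(z;q)_{n+k}$ on division by $N_n(z)$. This is the coefficient of $z^0$ when $(z;q)_{n+k}/N_n(z)$ is expanded in descending powers of $z$, because the remainder contributes only negative powers. The roots of $N_n$ are the numbers $q^{-n}y_i$, and their product is $q^{|\mu|-\binom n2}$. Therefore
$$\frac1{N_n(z)}=(-1)^nq^{|\mu|-\binom n2}\sum_{a\ge0}q^{-na}h_a(y)\,z^{-n-a}.$$
Multiply this by the expansion of $(z;q)_{n+k}$ in (4) and take the coefficient of $z^0$. Since $\binom{n+a}2=\binom n2+na+\binom a2$ and ${n+k\brack n+a}={n+k\brack k-a}$, we obtain (5).

Now regard (5) as an identity of power series in $q$ and let $k\to\infty$ coefficientwise. The $a$th summand is divisible by $q^a$, and ${n+k\brack k-a}\to1/(q)_{n+a}$. This gives (6). ∎

**Corollary 5** ([1, Theorem 1]). *For $k\ge1$,*
$$F_{\mu,k}=\frac{q^{|\mu|}}{(q)_{w+k}}\sum_{a=0}^k(-1)^aq^{\binom a2}\,h_a(y_2,\dots,y_n)\;q^{k-a}{n+k-1\brack k-a}.\tag{7}$$

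*Proof.* We have $F_{\mu,k}=G_{\mu,k}-G_{\mu,k-1}$. By (5) and the recurrence in (4),
$$F_{\mu,k}=\frac{q^{|\mu|}}{(q)_{w+k}}\sum_{a=0}^k(-1)^aq^{\binom a2}\left(q^{k-a}{n+k-1\brack k-a}+q^{w+k}{n+k-1\brack k-a-1}\right)h_a(y).$$
Split this into two sums and replace $a$ by $a-1$ in the second. Then use $y_1=q^{w+1}$ and $h_a(y)-y_1h_{a-1}(y)=h_a(y_2,\dots,y_n)$. ∎

In [1], the sum in (7) is written as a sum over "augmented structures", with $h$ in place of $n$. The two forms agree for the following reason. The factor $h_a(y_2,\dots,y_n)$ is the sum of $q^{|\lambda|+\sum_i\mu_{\lambda_i^*}}$ over the partitions $\lambda$ with exactly $a$ columns, whose lengths $\lambda_i^*$ all lie in $[2,n]$. These are the "$L$-partitions" of [1]. The factor $q^{k-a}{n+k-1\brack k-a}$ is the generating function of the partitions of width $k-a$ with at most $n+a$ positive parts. These are the "offset partitions".

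**Corollary 6** ([1, Theorem 2]). *For nonempty partitions $\mu$ and $\tau$ of equal weight and equal width, the following are equivalent.*

1. *They are contained in equally many partitions of each weight and width.*
2. *$F_{\mu,1}=F_{\tau,1}$.*
3. *They are rook equivalent.*

*Proof.* Use the same $n$ for both partitions. Clearly 1 implies 2. By (7),
$$F_{\mu,1}=\frac{q^{|\mu|}}{(q)_{w+1}}\Bigl(\sum_{i=1}^nq^i-\sum_{i=2}^nq^{\mu_i+i}\Bigr).$$
So $F_{\mu,1}$, $|\mu|$ and $w=\mu_1$ determine the multiset $\{\mu_i+i:1\le i\le n\}$, and 2 implies 3. Finally, (5) is symmetric in $y_1,\dots,y_n$. So 3 gives $G_{\mu,k}=G_{\tau,k}$ for all $k\ge0$, which is equivalent to 1. ∎

**Corollary 7** ([2]). *Wilf equivalent partitions are rook equivalent.*

*Proof.* Suppose that $G_\mu=G_\tau$. Comparing lowest terms gives $|\mu|=|\tau|$. Use the same $n$ for both partitions and put $y_i'=q^{\tau_i+i}$. By (6),
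$$\sum_{a\ge1}(-1)^aq^{\binom a2}\,\frac{h_a(y)-h_a(y')}{(q)_{n+a}}=0.$$
If $\mu$ and $\tau$ are not rook equivalent, let $e$ be the least integer with different multiplicities in $\{\mu_i+i\}$ and $\{\tau_i+i\}$. After reordering, $y\equiv y'\pmod{q^e}$, so every difference $h_a(y)-h_a(y')$ is divisible by $q^e$. The terms with $a\ge2$ are therefore divisible by $q^{e+1}$. But the term with $a=1$ has a nonzero coefficient of $q^e$, a contradiction. ∎
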